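\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Jp}[1]{\Big\langle #1\Big\rangle}
\newcommand{\on}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dynamical restriction with Coulomb interactions]{Dynamical restriction for Schr\"odinger equations with many-body Coulomb interactions}
\author{Claude}
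\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicola showed that Fourier restriction estimates carry over, at fixed time, to Schr\"odinger propagators with smooth Hamiltonians or with perturbations in the Sj\"ostrand class. We extend this principle to singular many-body potentials, including those of molecules with any number of electrons and with moving nuclei. For static singularities of order less than $2$, an optimal range, we prove that the finite-time wave operator and its inverse are bounded in every $L^p$ norm. The propagator then satisfies exactly the same restriction estimates as the Fourier transform, with sharp dependence on time, and its kernel is bounded and jointly continuous. For smooth Hamiltonians, we replace the absence of caustics by a condition on the flow which is necessary and sufficient.
\end{abstract}

\keywords{Restriction estimates, Schr\"odinger equation, many-body Coulomb potentials, dispersive estimates, Wiener amalgam spaces}
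\maketitle

\section{Introduction and discussion of the main results}

At a fixed time $t\neq0$, the free Schr\"odinger propagator differs from the Fourier transform $\cF$ only by a dilation and two chirps. The two operators therefore obey the same restriction estimates $L^p(\rd)\to L^q(\rd,\nu)$. Nicola \cite{Nicola} asked what remains of this fact in the presence of a potential. He observed that if a propagator $U(t)$ satisfies
\begin{equation}\label{eq rest}
\|\cF(\varphi U(t)f)\|_{L^p}\leq C_\varphi\|f\|_{L^p},\qquad f,\varphi\in\cS(\rd),
\end{equation}
for $1\leq p\leq 2$, then it inherits from $\cF$ all restriction estimates with compactly supported $\nu$. He proved \eqref{eq rest} for smooth Hamiltonians of at most quadratic growth, at times free of caustics \cite[Theorem 1.3]{Nicola}, and for a class of nonsmooth perturbations of quadratic Hamiltonians \cite[Theorem 1.5]{Nicola}. In both theorems the potential is continuous.

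Here we strengthen both theorems. Our main concern is with singular potentials, the model being the molecular Hamiltonian in $L^2(\R^{3n})$,
\begin{equation}\label{eq mol}
H=-\frac12\sum_{i=1}^n\Delta_{x_i}-\sum_{i,k}\frac{Z_k}{|x_i-R_k|}+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
For $n\geq2$ its potential is singular along unbounded, intersecting subspaces and does not decay at infinity.

\subsection{Singular Hamiltonians}
Consider the equation $i\partial_tu=a^w(t)u$, where $a^w$ is the Weyl quantization of
\[
a=a_2(x,\xi)+a_1(t,x,\xi)+a_0(x,\xi)+V(t,x).
\]
We make the following assumptions.
\begin{itemize}
\item[(i)] $a_2$ is a real quadratic form on $\rdd$.
\item[(ii)] $a_1$ is real, continuous in $t$ and smooth in $(x,\xi)$. Its $(x,\xi)$-derivatives of order $\geq1$ are bounded, locally uniformly in $t$.
\item[(iii)] $a_0$ belongs to the Sj\"ostrand class $M^{\infty,1}(\rdd)$.
\item[(iv)] $V(t,x)=\sum_{j=1}^Jv_j(P_jx-b_j(t))$, where $J\geq0$, the maps $P_j:\rd\to\R^{m_j}$ are linear and onto, $b_j\in C^1(\R;\R^{m_j})$, and the real functions $v_j\in C^\infty(\R^{m_j}\setminus\{0\})$ satisfy, for every multi-index $\beta$,
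\[
|\partial^\beta v_j(y)|\leq C_\beta|y|^{-\alpha_j-|\beta|},\qquad\text{with } 0<\alpha_j<\min(2,m_j).
\]
\item[(v)] $a_2$ is isotropic in the variables on which $V$ depends. That is, if $P_0$ is the orthogonal projection onto $\bigcap_{j=1}^J\ker P_j$, then
\[
a_2(x,\xi)=\tfrac12(|\xi|^2+\kappa|x|^2)+\tilde a_2(P_0x,P_0\xi)
\]
for some $\kappa\in\R$ and some quadratic form $\tilde a_2$.
\end{itemize}
For $J=0$ we have $P_0=I$ and (v) is void, so all the Hamiltonians of \cite[Theorem 1.5]{Nicola} are included. We write $U_0(t)=e^{-ita_2^w}$, we let $S_t\in Sp(d,\R)$ be the flow of $a_2$, and we let $B_t$ be its upper right $d\times d$ block.

Fix a real $\phi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $V^{(n)}$ be the bounded potential obtained by replacing each $v_j(y)$ with $(1-\phi_0(2^n|y|))v_j(y)$, and let $U^{(n)}(t)$ be the corresponding propagator from time $0$ to time $t$. We define
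\begin{equation}\label{eq limit}
U(t)=\lim_{n\to\infty}U^{(n)}(t)\quad\text{in the operator norm of }L^2(\rd).
\end{equation}
The existence of the limit is part of the statements below. For \eqref{eq mol} it is the usual group $e^{-itH}$; see Remark \ref{rem ident}.

\begin{theorem}\label{thm A}
Assume {\rm(i)--(v)}, with $m_j\geq2$ and $\alpha_j\leq1$ for all $j$. Then the limit \eqref{eq limit} exists. Given $T>0$ and $\varphi\in\cS(\rd)$, there is $C>0$ such that
\begin{align}
\|U(t)f\|_{W^{1,\infty}}&\leq C|\det B_t|^{-1}\|f\|_{W^{\infty,1}},\label{eq A1}\\
\|\cF(\varphi U(t)f)\|_{L^p}&\leq C|\det B_t|^{-(\frac2p-1)}\|f\|_{L^p},\qquad 1\leq p\leq2,\label{eq A2}
\end{align}
whenever $f\in\cS(\rd)$, $|t|\leq T$ and $\det B_t\neq0$.
\end{theorem}

The Wiener amalgam norms in \eqref{eq A1} are recalled in Section \ref{sec prelim}. Thus \cite[Theorem 1.5]{Nicola} survives, with the same blow-up rate, the addition of any number of Coulomb singularities. For instance, in \eqref{eq mol} the nuclei may follow arbitrary $C^1$ paths, and one may add an isotropic harmonic trap, a time-dependent uniform electric field and a Sj\"ostrand perturbation.

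For a narrower class of regular terms, which still covers \eqref{eq mol}, we reach all the singularities in (iv) and obtain a stronger conclusion. Below, $\|A\|_{L^p\to L^q(\nu)}\in[0,\infty]$ is the best constant in the inequality $\|Af\|_{L^q(\rd,\nu)}\leq C\|f\|_{L^p}$ for $f\in L^1\cap L^2$.

\begin{theorem}\label{thm B}
Assume {\rm(i)--(v)}. Suppose that $a_1=0$, that $a_0$ is the Fourier transform of a finite complex measure, and that $\ddot b_j=-\kappa b_j$ for all $j$. Then the limit \eqref{eq limit} exists, and for every $T>0$ there is $C>0$ such that the following hold for $|t|\leq T$.
\begin{itemize}
\item[(a)] For $1\leq p\leq\infty$ and $f\in L^2(\rd)$,
\[
C^{-1}\|f\|_{L^p}\leq\|U_0(-t)U(t)f\|_{L^p}\leq C\|f\|_{L^p}.
\]
\item[(b)] If $\det B_t\neq0$, the kernel of $U(t)$ is a continuous function on $\rd\times\rd$, bounded by $C|\det B_t|^{-1/2}$.
\item[(c)] If $\det B_t\neq0$, then for $1\leq p\leq2$, $1\leq q\leq\infty$ and every positive Radon measure $\nu$,
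\[
C^{-1}\|\cF\|_{L^p\to L^q(\nu)}\leq|\det B_t|^{\frac1p-\frac12}\|U(t)\|_{L^p\to L^q(\nu)}\leq C\|\cF\|_{L^p\to L^q(\nu)}.
\]
\end{itemize}
Estimate \eqref{eq A2} holds as well.
\end{theorem}

Part (c) is an equivalence, and it needs no compactness of the support of $\nu$. It also identifies the exact blow-up rate of the restriction constant, which is the square root of the one supplied by \eqref{eq A2}. For the Hamiltonian \eqref{eq mol}, part (b) gives
\begin{equation}\label{eq disp}
\|e^{-itH}\|_{L^1(\R^{3n})\to L^\infty(\R^{3n})}\leq C_T|t|^{-3n/2},\qquad 0<|t|\leq T,
\end{equation}
with no condition on the number of particles or on the sizes and signs of the charges.

\begin{remark}\
\begin{itemize}
\item[1)] For one particle in $\R^3$, Yajima \cite{Y98} proved boundedness and continuity of the kernel for a class of potentials containing the Coulomb one. Gao, Jia and Zhang \cite{GJZ} recently derived sharp global dispersive estimates for the hydrogen atom from its explicit Green function. We know of no earlier proof of \eqref{eq disp}, or of the continuity of the kernel, for interacting electrons; see \cite{Simon} for background on such kernels. The amalgam space estimates of Takizawa \cite{Takizawa} concern smooth potentials.
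\item[2)] The bound $\alpha_j<2$ cannot be relaxed, because of a familiar feature of the inverse-square potential (cf.\ \cite{FFFP}). Let $d\geq3$, $0<\gamma<(d-2)/2$ and $V=-\frac12\gamma(d-2-\gamma)|x|^{-2}$. Then
\[
u(t,x)=(1+it)^{\gamma-d/2}|x|^{-\gamma}e^{-|x|^2/(2+2it)}
\]
is an $H^1$ solution of $i\partial_tu=(-\frac12\Delta+V)u$. Its initial datum is in $L^1\cap L^2$, and it is unbounded near $x=0$. Hence \eqref{eq rest} fails for $p=1$ at every time.
\item[3)] We do not know whether Theorem \ref{thm A} holds for all the exponents in (iv). Our constants are not claimed to be uniform in $T$ or in the number of particles.
\end{itemize}
\end{remark}

\subsection{Smooth Hamiltonians}\label{sec smooth}
Now let $a(t,x,\xi)$ be real, continuous in $t$ and smooth in $(x,\xi)$, with $(x,\xi)$-derivatives of order $\geq2$ bounded locally uniformly in $t$. Let $U(t)$ be its propagator and $\chi_t(y,\eta)=(x^t,\xi^t)$ its flow. There is no loss in taking $0$ as the initial time. Set
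\[
\cN_k(t)=\sup_{y\in\rd}\int_{\rd}(1+|x^t(y,\eta)|)^{-k}\,d\eta\in(0,\infty].
\]

\begin{theorem}\label{thm C}
Let $t\in\R$ and $1\leq p<2$. Then \eqref{eq rest} holds for every $\varphi\in\cS(\rd)$ if and only if $\cN_k(t)<\infty$ for some $k$. In that case, for $|t|\leq T$, one can take
\[
C_\varphi=C(\varphi,k,T)\,\cN_k(t)^{\frac2p-1}.
\]
\end{theorem}

If $C(t):=\inf_{y,\eta}|\det\partial_\eta x^t|>0$, then $\eta\mapsto x^t$ is a diffeomorphism by Hadamard's theorem, so $\cN_{d+1}(t)\leq C_d/C(t)$. We thus recover \cite[Theorem 1.3]{Nicola}. The new condition can also hold in the presence of caustics; see Remark \ref{rem caustic}.

\subsection{Strategy of the proof}
Let $U_1(t)$ be the propagator of $a_2+a_1$. We prove that $U_1(t)^{-1}U(t)$ is bounded on a space $X$, which is $W^{\infty,1}$ for Theorem \ref{thm A} and $L^1$ for Theorem \ref{thm B}. The interaction $U_1(t)^{-1}VU_1(t)$ is unbounded, so we average it in time. The choice of the time variable matters. We use the time $\tau$ of the lens transform \cite{Niederer}, equal to $-1/t$ when $\kappa=0$. In this variable a collision oscillates at a nearly constant frequency, whichever singular subspace is involved. Any power decay of the Fourier transform in $\tau$ then controls the whole Dyson series:
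\begin{gather*}
\textit{Decay in $\tau$-frequency of a single interaction}\\
\Downarrow\\
\textit{Boundedness of $U_1(t)^{-1}U(t)$ on $X$}\\
\Downarrow\\
\textit{Dispersive and restriction estimates}
\end{gather*}
The first property is preserved under sums of potentials. For this reason multiple collisions need no separate analysis.

Transferring estimates through $L^p$ bounds for wave operators is an idea of Yajima \cite{Y95}. The $L^p$ boundedness of $e^{-it\Delta}Ve^{it\Delta}$ for $\hat V\in L^1$, which is the mechanism behind the case $J=0$ of Theorem \ref{thm B}, comes from Journ\'e, Soffer and Sogge \cite{JSS}. Time-integrated versions, for bounded potentials in $\R^3$, were developed by Soffer and Wu \cite{SW}. Our summation of the Dyson series is akin to the use of modulation variables in \cite{Bourgain} and of operator-valued Wiener algebras in \cite{BG}. The passage from \eqref{eq A1} to restriction estimates is that of \cite{Nicola}.

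\section{Notation and preliminaries}\label{sec prelim}

\subsection{Notation}
We write $\hat f(\xi)=\cF f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $D=-i\nabla$ and $\jp{x}=(1+|x|^2)^{1/2}$. We fix $T>0$, and all times lie in $[-T-1,T+1]$. The letter $N$ denotes an exponent that can be taken arbitrarily large. Constants implicit in $\lesssim$ and $\asymp$ may depend on $T$, $N$, $\varphi$ and the Hamiltonian.

A sphere in $\R^m$ meets a ball of radius $\rho$ in a set of area $O(\rho^{m-1})$. Hence, uniformly in $u_0\in\R^m$ and $r,\rho>0$,
\begin{equation}\label{eq sphere}
\int_{|u|=r}\Jp{\frac{u-u_0}{\rho}}^{-N}dS(u)\lesssim\min(r,\rho)^{m-1}.
\end{equation}

\subsection{Wiener amalgam spaces}
Let $g$ be a radial Gaussian with $\|g\|_{L^2}=(2\pi)^{-d/2}$. For $z=(y,\eta)\in\rdd$ put $\pi(z)f(x)=e^{ix\cdot\eta}f(x-y)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Then $f=\int V_gf(z)\pi(z)g\,dz$. We need only the two norms
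\[
\|f\|_{W^{\infty,1}}=\int\sup_\eta|V_gf(y,\eta)|\,dy,\qquad\|f\|_{W^{1,\infty}}=\sup_y\int|V_gf(y,\eta)|\,d\eta.
\]
For $\varphi\in\cS$, and uniformly for $\phi$ in bounded subsets of $\cS$,
\begin{equation}\label{eq packet}
\|\cF(\varphi\,\pi(x,\xi)\phi)\|_{L^1}\lesssim\jp{x}^{-N}.
\end{equation}
From the definitions, \eqref{eq packet} and the inversion formula,
\begin{equation}\label{eq emb}
\|f\|_{W^{\infty,1}}\lesssim\|f\|_{L^1},\qquad\|\cF(\varphi f)\|_{L^1}\lesssim\|f\|_{W^{1,\infty}}.
\end{equation}

\subsection{Operator norms}
Let $X$ be $L^1$ or $W^{\infty,1}$. For a bounded operator $A$ on $L^2$, set
\[
\on{A}_X=\sup\{\|Af\|_X:f\in L^2,\ \|f\|_X\leq1\}\in[0,\infty].
\]
This quantity is submultiplicative. By Fatou's lemma $\|\cdot\|_X$ is lower semicontinuous on $L^2$. By the Hahn--Banach theorem, $\on{A}_X$ is therefore the supremum of $|\langle Af,\phi\rangle|$ over a fixed set of pairs $(f,\phi)\in L^2\times L^2$. In particular, upper bounds for $\on{\cdot}_X$ pass to strong limits and strong integrals.

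With $z=(y,\eta)$ and $\tilde z=(\tilde y,\tilde\eta)$, the inversion formula gives
\begin{equation}\label{eq schur}
\on{A}_{W^{\infty,1}}\leq\sup_y\int\Big(\sup_{\tilde\eta}\int|\langle A\pi(z)g,\pi(\tilde z)g\rangle|\,d\eta\Big)d\tilde y.
\end{equation}
We also use an inequality of Krein and Lax \cite{Lax}:
\begin{equation}\label{eq lax}
\|A\|_{L^2\to L^2}^2\leq\on{A}_X\on{A^*}_X.
\end{equation}
Indeed, for $f\in\cS$ with $\|f\|_{L^2}=1$, the spectral theorem and Jensen's inequality give $\|Af\|_{L^2}^{2n}\leq\langle(A^*A)^nf,f\rangle\leq C_f(\on{A}_X\on{A^*}_X)^n$. Take $n$th roots and let $n\to\infty$.

\subsection{Almost diagonalization}
For the Hamiltonians of Section \ref{sec smooth}, a theorem of Tataru (\cite{Tataru}; see \cite[Theorem 5.1]{Nicola}) states that $|\langle U(t)\pi(z)g,\pi(\tilde z)g\rangle|\lesssim\jp{\tilde z-\chi_t(z)}^{-N}$. Equivalently,
\begin{equation}\label{eq tataru}
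U(t)\pi(z)g=\pi(\chi_t(z))g_{t,z},\qquad\text{with $\{g_{t,z}\}$ bounded in }\cS.
\end{equation}
For the Hamiltonian $a_2+a_1$, Gronwall's inequality gives $|\chi_t(z)-S_tz|\lesssim1$, because $\nabla a_1$ is bounded. Hence, as in \cite[Section 5]{Nicola},
\begin{equation}\label{eq U1}
U_1(t)\pi(z)g=\pi(S_tz)\phi_{t,z},\qquad\text{with $\{\phi_{t,z}\}$ bounded in }\cS.
\end{equation}
Since $\iint\jp{\tilde z-S_tz}^{-N}d\eta\,d\tilde\eta\lesssim|\det B_t|^{-1}$, the inversion formula yields
\begin{equation}\label{eq dispU1}
\|U_1(t)f\|_{W^{1,\infty}}\lesssim|\det B_t|^{-1}\|f\|_{W^{\infty,1}},\qquad f\in L^2.
\end{equation}

By \cite{Grochenig}, a symbol $b$ belongs to $M^{\infty,1}(\rdd)$ exactly when $|\langle b^w\pi(z)g,\pi(\tilde z)g\rangle|\leq F(\tilde z-z)$ for some $F\in L^1$, and the least $\|F\|_{L^1}$ is an equivalent norm. Such operators are bounded on $L^2$. Fourier transforms of finite measures embed continuously in $M^{\infty,1}$. Composing the bound for $b^w$ with \eqref{eq U1}, as in \cite[Proposition 5.2]{Nicola}, gives a bound of the same form for $U_1(t)^{-1}b^wU_1(t)$. Thus, by \eqref{eq schur},
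\begin{equation}\label{eq sjo}
\on{U_1(t)^{-1}b^wU_1(t)}_{W^{\infty,1}}\lesssim\|b\|_{M^{\infty,1}}.
\end{equation}
Finally, $U_0(-t)\pi(z)U_0(t)$ is a unimodular multiple of $\pi(S_t^{-1}z)$, which is an isometry of $L^1$. For a finite measure $\mu$ on $\rdd$ it follows that
\begin{equation}\label{eq jss}
\on{U_0(-t)\hat\mu^wU_0(t)}_{L^1}\leq\|\mu\|.
\end{equation}

\section{A perturbation principle}\label{sec pert}

Let $s(t)$ solve $\ddot s=-\kappa s$ with $s(0)=0$ and $\dot s(0)=1$. Set
\[
c=\dot s,\qquad\tau=-c/s,\qquad\text{so that}\qquad c^2+\kappa s^2=1,\qquad\dot\tau=s^{-2}.
\]
The zeros of $s$ are simple. A Whitney decomposition therefore writes $[-T,T]\setminus s^{-1}(0)$ as a union of closed intervals $I$, with disjoint interiors and lengths $h=h_I\leq1$, such that
\[
|s|\asymp h\ \text{ on the concentric triple }3I,\qquad\sum_Ih_I^\delta<\infty\ \text{ for every }\delta>0.
\]
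Choose $\zeta_I\in C_c^\infty(3I)$ with $\zeta_I=1$ on $I$ and $|\partial_t^k\zeta_I|\leq C_kh^{-k}$. On $3I$ we use the variable $\theta=h\tau(t)$. It ranges over an interval of length $\asymp1$, and $dt/d\theta=s^2/h\asymp h$.

For a strongly continuous family $\Pi(t)$ of bounded operators on $L^2$, define
\[
Z_I(\sigma)=\int\zeta_I(t)e^{-i\sigma h\tau(t)}\Pi(t)\,dt,\qquad[\Pi]_{X,\delta}=\sup_I\,\sup_{\sigma\in\R}\,h_I^{-\delta}\jp{\sigma}^\delta\on{Z_I(\sigma)}_X.
\]
Let $\Omega_\Pi(t,t')$ be the propagator of the equation $i\partial_tu=\Pi(t)u$.

\begin{proposition}[Perturbation principle]\label{pro pert}
Let $0<\delta<1$ and $M>0$. There is $C=C(M,\delta,T,\kappa)$ such that, if $[\Pi]_{X,\delta}\leq M$, then
\[
\on{\Omega_\Pi(t,t')}_X\leq C,\qquad t,t'\in[-T,T].
\]
If in addition $[\tilde\Pi-\Pi]_{X,\delta}\leq\varepsilon\leq1$, then $\on{\Omega_{\tilde\Pi}(t,t')-\Omega_\Pi(t,t')}_X\leq C\varepsilon$.
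\end{proposition}

\begin{proof}
\emph{Step 1: a scalar estimate.} For $\sigma\in\R^n$, define $e_0=1$ and
\[
e_k(\theta;\sigma)=\int_0^\theta e^{i\sigma_ku}e_{k-1}(u;\sigma)\,du,\qquad1\leq k\leq n.
\]
We claim that, for $|\theta|\leq l\leq1$,
\begin{equation}\label{eq scalar}
\int_{\R^n}|e_n(\theta;\sigma)|\prod_{k=1}^n\jp{\sigma_k}^{-\delta}\,d\sigma\leq(C_\delta l^{\delta/2})^n.
\end{equation}
For each $\lambda\in\R$ there is a complex measure $\gamma_\lambda$ on $\R$ such that
\[
\int_0^\theta e^{i\lambda u}\,du=\int e^{i\lambda'\theta}\,d\gamma_\lambda(\lambda')\quad\text{for }|\theta|\leq l,\qquad\|\gamma_\lambda\|\lesssim\min(l,|\lambda|^{-1}).
\]
If $|\lambda|l\geq1$, take point masses $1/(i\lambda)$ at $\lambda$ and $-1/(i\lambda)$ at $0$. If $|\lambda|l<1$, apply Fourier inversion to $\phi_0(\theta/l)\int_0^\theta e^{i\lambda u}du$. This function has the form $l\,\Phi(\theta/l)$, with $\Phi$ in a bounded subset of $C_c^\infty$.

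H\"older's inequality, with exponent $2/\delta$ on the first factor, now gives
\begin{equation}\label{eq holder}
\sup_{\lambda\in\R}\int_\R\jp{u}^{-\delta}\|\gamma_{\lambda+u}\|\,du\leq C_\delta l^{\delta/2}.
\end{equation}
Let $\mu_0$ be the unit mass at $0$ and $\mu_k=\int\gamma_{\lambda+\sigma_k}\,d\mu_{k-1}(\lambda)$. The measure $\mu_k$ depends only on $\sigma_1,\dots,\sigma_k$. By induction, $e_k(\theta;\sigma)=\int e^{i\lambda\theta}d\mu_k(\lambda)$ for $|\theta|\leq l$, so $|e_n|\leq\|\mu_n\|$. By \eqref{eq holder},
\[
\int\jp{\sigma_k}^{-\delta}\|\mu_k\|\,d\sigma_k\leq C_\delta l^{\delta/2}\|\mu_{k-1}\|.
\]
Integrating successively in $\sigma_n,\dots,\sigma_1$ proves \eqref{eq scalar}.

\emph{Step 2: one interval.} Fix $I$ and put $\cP(\theta)=\zeta_I(t)\Pi(t)\,dt/d\theta$, extended by zero. Then $\hat\cP=Z_I$, and on $I$ the equation reads $i\partial_\theta u=\cP u$. A translation in $\theta$ multiplies $\hat\cP$ by a unimodular factor, so we may suppose that the initial time is $\theta=0$. The $n$th term of the Dyson series is the strong limit
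\[
\lim_{\epsilon\downarrow0}\ (2\pi i)^{-n}\int_{\R^n}e^{-\epsilon|\sigma|^2}e_n(\theta;\sigma)\,\hat\cP(\sigma_n)\cdots\hat\cP(\sigma_1)\,d\sigma,
\]
as one sees by convolving $\cP$ with a Gaussian approximate identity. Choose $l\leq1$ with $MC_\delta l^{\delta/2}\leq1/2$. By \eqref{eq scalar}, for $|\theta|\leq l$ this term has $\on{\cdot}_X$-norm at most $(h^\delta/2)^n$. The whole series then has norm at most $1+h^\delta$. Since $\theta(I)$ is covered by $O(1/l)$ intervals of length $l$,
\[
\on{\Omega_\Pi(t,t')}_X\leq\exp(Ch^\delta),\qquad t,t'\in I.
\]

\emph{Step 3: conclusion.} Multiply these bounds and use $\sum_Ih_I^\delta<\infty$. This proves the first assertion when $t,t'$ lie in one component of $[-T,T]\setminus s^{-1}(0)$. By strong continuity it holds on the closure of that component, and there are finitely many components.

For the second assertion, let $\Pi_\lambda=\Pi+\lambda(\tilde\Pi-\Pi)/\varepsilon$, with $\lambda\in\mathbb C$. For $|\lambda|\leq1$ we have $[\Pi_\lambda]_{X,\delta}\leq M+1$. The matrix elements that define $\on{\Omega_{\Pi_\lambda}-\Omega_\Pi}_X$ are entire in $\lambda$, vanish at $0$, and are uniformly bounded on the unit disc. Apply the Schwarz lemma at $\lambda=\varepsilon$.
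\end{proof}

\section{Estimates for a single interaction}\label{sec single}

We first decompose the singularities dyadically. For $K\in2^{\mathbb Z}$, write
\[
v_j(y)\big(\phi_0(K|y|)-\phi_0(2K|y|)\big)=K^{\alpha_j}w_{j,K}(Ky).
\]
By (iv), the functions $w_{j,K}$ form a bounded subset of $C_c^\infty$. The pieces with $K<1$ add up to $V^{(0)}$. Since $\sum_{K<1}K^{\alpha_j}<\infty$, the function $V^{(0)}(t,\cdot)$ is the Fourier transform of a measure of uniformly bounded mass. The pieces with $1\leq K<2^n$ add up to $V^{(n)}-V^{(0)}$.

Fix $j$ and drop it from the notation. Choose orthogonal coordinates $x=(x',x'')\in\R^m\times\R^{d-m}$ with $\ker P=\{x'=0\}$. This does not change either of the norms $\|\cdot\|_X$. Absorbing the restriction of $P$ to $\R^m$ into $w$ and $b$, we can write a piece as
\[
V_K(t,x)=K^\alpha w(K(x'-b(t))),\qquad K\geq1,
\]
with $w$ in a bounded subset of $C_c^\infty(\R^m)$. By (v),
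\begin{equation}\label{eq split}
a_2=\tfrac12(|\xi'|^2+\kappa|x'|^2)+a_2''(x'',\xi'').
\end{equation}
In the rest of this section $Z_I(\sigma)$ refers to the family
\[
\Pi_K(t)=U_1(t)^{-1}V_K(t)U_1(t).
\]
We shall prove that, for some $\delta\in(0,1)$,
\begin{equation}\label{eq key}
\on{Z_I(\sigma)}_X\lesssim\Big(\frac{h}{K\jp{\sigma}}\Big)^\delta,\qquad\text{that is,}\qquad[\Pi_K]_{X,\delta}\lesssim K^{-\delta}.
\end{equation}

\subsection{The estimate in $L^1$}

\begin{proposition}\label{pro L1}
If $a_1=0$, $\ddot b=-\kappa b$ and $0<\alpha<m_*:=\min(2,m)$, then \eqref{eq key} holds with $X=L^1$ and $\delta=(m_*-\alpha)/4$.
\end{proposition}

\begin{proof}
Here $U_1=U_0$ and $b=cb_0+sb_1$ for some $b_0,b_1\in\R^m$. By \eqref{eq split},
\[
U_0(-t)(x'-b(t))U_0(t)=c(x'-b_0)+s(D'-b_1).
\]
Thus $\Pi_K(t)$ acts on $x'$ alone. After conjugation by a fixed phase-space shift we may assume $b=0$. We have
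\[
e^{ik\cdot(cx'+sD')}f(x')=e^{ick\cdot x'+ics|k|^2/2}f(x'+sk).
\]
By Fourier inversion and the substitution $y'=x'+sk$, the kernel of $\Pi_K(t)$ on $\R^m$ is
\[
(2\pi|s|)^{-m}K^{\alpha-m}\,\hat w\Big(\frac{y'-x'}{sK}\Big)\,e^{i\tau(|x'|^2-|y'|^2)/2}.
\]
Its phase is linear in $\theta=h\tau$. Since $\partial_\theta=h^{-1}s^2\partial_t$, the functions $\zeta_I$, $s/h$ and $h/s$ have bounded $\theta$-derivatives of every order. Integration by parts in $\theta$ bounds the kernel of $Z_I(\sigma)$ by a constant times
\[
h^{1-m}K^{\alpha-m}\Jp{\frac{x'-y'}{hK}}^{-N}\Jp{\frac{|x'|^2-|y'|^2}{h}-2\sigma}^{-N}.
\]
Put $x'=h^{1/2}u$, $y'=h^{1/2}u_0$, $\rho=h^{1/2}K$ and $\lambda=|u_0|^2+2\sigma$. Integrating in $x'$, we find
\begin{equation}\label{eq ZL1}
\begin{gathered}
\on{Z_I(\sigma)}_{L^1}\lesssim h^{1-\alpha/2}\rho^\alpha\sup_{u_0}\cJ,\\
\cJ:=\rho^{-m}\int_{\R^m}\Jp{\frac{u-u_0}\rho}^{-N}\jp{|u|^2-\lambda}^{-N}du.
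\end{gathered}
\end{equation}

We estimate $\cJ$ in two ways. Clearly $\cJ\lesssim1$. In dimensions $1$ and $2$, the integral $\int\jp{|u|^2-\lambda}^{-2}du$ is bounded uniformly in $\lambda\in\R$. Integrating first in $m_*$ of the variables therefore gives $\cJ\lesssim\rho^{-m_*}$. Hence
\begin{equation}\label{eq J1}
\cJ\lesssim\jp{\rho}^{-m_*}.
\end{equation}
Next,
\[
\jp{\sigma}\lesssim\jp{|u|^2-\lambda}\jp{|u|^2-|u_0|^2}\lesssim\jp{|u|^2-\lambda}\jp{u}\jp{\rho}^2\Jp{\frac{u-u_0}\rho}^2.
\]
Polar coordinates and \eqref{eq sphere} then give
\begin{equation}\label{eq J2}
\jp{\sigma}\cJ\lesssim\jp{\rho}^2\rho^{-1}\int_0^\infty\jp{r}\jp{r^2-\lambda}^{-2}dr\lesssim\jp{\rho}^2\rho^{-1}.
\end{equation}
Take the geometric mean of \eqref{eq J1} and \eqref{eq J2} with weights $1-\delta$ and $\delta$. Since $\alpha+2\delta\leq(1-\delta)m_*$, we obtain $\rho^\alpha\cJ\lesssim(\rho\jp{\sigma})^{-\delta}$. Insert this in \eqref{eq ZL1} and use $1-\alpha/2-\delta/2\geq\delta$.
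\end{proof}

\subsection{The estimate in $W^{\infty,1}$}
With the term $a_1$ present there is no explicit kernel. We use instead the approximate conservation of energy when a wave packet meets the singularity.

\begin{proposition}\label{pro W}
If $m\geq2$ and $\alpha\leq1$, then \eqref{eq key} holds with $X=W^{\infty,1}$ and $\delta=1/(100m)$.
\end{proposition}

\begin{proof}
As $K\geq1$, we may take $\alpha=1$. Let $z=(y,\eta)$ and $\tilde z=(\tilde y,\tilde\eta)$. For $t\in3I$, write $(x,\xi)=S_tz$ and $(\tilde x,\tilde\xi)=S_t\tilde z$. By \eqref{eq split},
\begin{equation}\label{eq flow}
x'=cy'+s\eta',\qquad s\xi'=cx'-y',\qquad\dot\xi'=-\kappa x',
\end{equation}
and likewise with tildes. Also $|x''-\tilde x''|+|\xi''-\tilde\xi''|\asymp|z''-\tilde z''|$, where $z''=(y'',\eta'')$. Set
\begin{gather*}
R=hK,\qquad\rho=1+R,\qquad Y=\rho+|y'|,\\
\Lambda=1+|x'|+|\tilde x'|+K^{-1}|\xi'-\tilde\xi'|+|z''-\tilde z''|.
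\end{gather*}
Of these four quantities, only $\Lambda$ depends on $t$. From \eqref{eq flow},
\begin{equation}\label{eq sizes}
K+|\xi'|+|\tilde\xi'|\lesssim\Lambda Y/h,\qquad|\tilde y'-y'|\lesssim\Lambda\rho.
\end{equation}

\emph{Step 1: the energy identity.} For $\phi,\tilde\phi$ in a bounded subset of $\cS$,
\begin{equation}\label{eq matrix}
|\langle V_K\pi(x,\xi)\phi,\pi(\tilde x,\tilde\xi)\tilde\phi\rangle|\lesssim K^{1-m}\Lambda^{-N}.
\end{equation}
To see this, write the inner product as
\[
\int V_K(t,u)\phi(u-x)\overline{\tilde\phi(u-\tilde x)}e^{iu\cdot(\xi-\tilde\xi)}\,du
\]
and integrate by parts with $K^{-1}\partial_{u'}$ and $\partial_{u''}$. On the support of $V_K$, the variable $u'$ stays in a uniformly bounded set of measure $O(K^{-m})$.

Let $f_t=U_1(t)\pi(z)g$, $\tilde f_t=U_1(t)\pi(\tilde z)g$ and $G(t)=\langle V_K(t)f_t,\tilde f_t\rangle$. By \eqref{eq U1} and \eqref{eq matrix}, $|G|\lesssim K^{1-m}\Lambda^{-N}$. We claim that
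\begin{equation}\label{eq energy}
\dot G=i\omega G+E,\qquad\omega=\tfrac12(|\tilde\xi'|^2-|\xi'|^2),\qquad|E|\lesssim\frac YhK^{1-m}\Lambda^{-N}.
\end{equation}
With $H_1=(a_2+a_1)^w$, we have
\[
\dot G=\langle(\partial_tV_K)f_t,\tilde f_t\rangle-i\langle V_KH_1f_t,\tilde f_t\rangle+i\langle V_Kf_t,H_1\tilde f_t\rangle.
\]
We treat the terms in turn, using \eqref{eq U1}.
\begin{itemize}
\item $\partial_tV_K$ is $K$ times a function of the same form as $V_K$.
\item The operators $\kappa|x'|^2/2$ and $(a_2'')^w$ are symmetric and commute with $V_K$, so their contributions cancel.
\item We have $|D'|^2\pi(x,\xi)=\pi(x,\xi)(|\xi'|^2+2\xi'\cdot D'+|D'|^2)$. The scalar terms produce $i\omega G$. The others produce terms as in \eqref{eq matrix}, with coefficients $O(1+|\xi'|+|\tilde\xi'|)$.
\item We have $a_1^w\pi(x,\xi)=\pi(x,\xi)(a_1(t,x,\xi)+r^w)$, where $r=a_1(t,(x,\xi)+\cdot)-a_1(t,x,\xi)$. By (ii), the operators $r^w$ are equicontinuous on $\cS$. Moreover $|a_1(t,x,\xi)-a_1(t,\tilde x,\tilde\xi)|\lesssim K\Lambda$.
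\end{itemize}
Now \eqref{eq energy} follows from \eqref{eq matrix} and \eqref{eq sizes}.

\emph{Step 2: integration by parts in time.} Set $F=e^{-i\sigma h\tau}G$. Then $\dot F=i\psi F+e^{-i\sigma h\tau}E$, where, by \eqref{eq flow},
\[
\psi=\omega-\frac{\sigma h}{s^2}=\frac Q{2s^2},\qquad Q=|c\tilde x'-\tilde y'|^2-|cx'-y'|^2-2\sigma h.
\]
Let $L=Yh^{-3/2}$. Since
\[
\dot\psi=\kappa(x'\cdot\xi'-\tilde x'\cdot\tilde\xi')+\frac{2c}s(\omega-\psi),
\]
\eqref{eq sizes} gives $|\dot\psi|\lesssim\Lambda^2L(L+|\psi|)$. Also $|\dot\zeta_I|\lesssim L$ and $Y/h\leq L$. Write
\[
F=\frac{\dot F+LF-e^{-i\sigma h\tau}E}{L+i\psi},
\]
multiply by $\zeta_I$, and integrate the term $\dot F$ by parts. With $\ell=h^2L=h^{1/2}Y$, we obtain
\begin{equation}\label{eq Zmatrix}
|\langle Z_I(\sigma)\pi(z)g,\pi(\tilde z)g\rangle|\lesssim K^{1-m}\int_{3I}\Lambda^{-N}\jp{Q/\ell}^{-1}dt.
\end{equation}

Let $\lambda=|y'|^2+2\sigma h$. By \eqref{eq sizes},
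\[
|Q-(|\tilde y'|^2-\lambda)|\lesssim\Lambda^2Y,\qquad h|\sigma|\lesssim|Q|+\Lambda^2Y^2.
\]
As $\ell\leq Y$, both $\jp{(|\tilde y'|^2-\lambda)/Y}$ and $h\jp{\sigma}/Y^2$ are $O(\Lambda^2\jp{Q/\ell})$. Since $\frac1{12}+\frac34+\frac1{100}<1$ and $N$ is arbitrary, the integrand in \eqref{eq Zmatrix} may be replaced by
\begin{multline*}
\jp{x'}^{-N}\jp{Q/\ell}^{-1/12}\,\jp{\tilde x'}^{-N}\,\jp{z''-\tilde z''}^{-N}\\
\times\Jp{\frac{\tilde y'-y'}\rho}^{-N}\Jp{\frac{|\tilde y'|^2-\lambda}Y}^{-3/4}\Big(\frac{Y^2}{h\jp{\sigma}}\Big)^{1/100}.
\end{multline*}

\emph{Step 3: integration in phase space.} We insert this in \eqref{eq schur}. The variables with two primes contribute a bounded factor. Only the first two factors depend on $\eta'$, and we claim that, for fixed $t$,
\begin{equation}\label{eq eta}
\int\jp{x'}^{-N}\jp{Q/\ell}^{-1/12}d\eta'\lesssim h^{-m}\ell^{1/12}.
\end{equation}
Indeed, $d\eta'=|s|^{-m}dx'$. If $|c|<1/2$, then $\kappa s^2\geq3/4$, so $h\gtrsim1$ and $\ell\gtrsim1$, and \eqref{eq eta} is trivial. If $|c|\geq1/2$, regard $Q$ as a quadratic polynomial in the first coordinate $x_1'$. Then $|Q|=c^2|x_1'-r_1||x_1'-r_2|$ for some complex $r_1,r_2$. By the Cauchy--Schwarz inequality, $\int\jp{x'}^{-N}|Q|^{-1/12}dx'\lesssim1$, which gives \eqref{eq eta}.

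Next we integrate in $t$. Since $\tilde x'=(s/h)(h\tilde\eta'-\theta\tilde y')$ and $\theta$ ranges over an interval of bounded length,
\[
\int_{3I}\jp{\tilde x'}^{-N}dt\lesssim h\jp{\tilde y'}^{-1},
\]
uniformly in $\tilde\eta'$. Altogether,
\begin{equation}\label{eq ZW}
\on{Z_I(\sigma)}_{W^{\infty,1}}\lesssim\sup_{y'}\ R^{1-m}(h^{1/2}Y)^{1/12}\Big(\frac{Y^2}{h\jp{\sigma}}\Big)^{1/100}\cJ',
\end{equation}
where
\[
\cJ'=\int_{\R^m}\jp{u}^{-1}\Jp{\frac{u-y'}\rho}^{-N}\Jp{\frac{|u|^2-\lambda}Y}^{-3/4}du.
\]
As $m\geq2$, the right side of \eqref{eq sphere} is at most $r\rho^{m-2}$. With $r_0=\max(\lambda,0)^{1/2}$ we have $|r^2-\lambda|\geq(r-r_0)^2$ for $r\geq0$. Hence
\[
\cJ'\lesssim\rho^{m-2}\int_0^\infty\Jp{\frac{(r-r_0)^2}Y}^{-3/4}dr\lesssim\rho^{m-2}Y^{1/2}.
\]
On the other hand, $Y\jp{u}^{-1}\lesssim(1+\rho/|u|)\jp{(u-y')/\rho}$, and $|u|^{-1}$ is locally integrable in $\R^m$. Hence $\cJ'\lesssim\rho^mY^{-1}$. Taking the geometric mean with weights $1/3$ and $2/3$, and using $\rho\leq Y$, we get
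\[
\cJ'\lesssim\rho^{m-2/3}Y^{-1/2}\leq\rho^{m-1}Y^{-1/6}.
\]
The resulting exponent of $h$ in \eqref{eq ZW} is $\frac1{24}-\frac1{100}>\frac2{100}$. That of $Y$ is $\frac1{12}+\frac2{100}-\frac16<-\frac1{100}$. Since $Y\geq\max(1,hK)$, we conclude that
\begin{equation}\label{eq almost}
\on{Z_I(\sigma)}_{W^{\infty,1}}\lesssim\Big(\frac{1+R}R\Big)^{m-1}\Big(\frac h{K\jp{\sigma}}\Big)^{1/100}.
\end{equation}

This proves \eqref{eq key} when $R\geq1$. For $R<1$, note that $V_K(t,\cdot)$ is the Fourier transform of a measure of mass $O(K)$. By \eqref{eq sjo}, $\on{Z_I(\sigma)}_{W^{\infty,1}}\lesssim hK=R$. The geometric mean of this bound and \eqref{eq almost}, with weights $1-1/m$ and $1/m$, is \eqref{eq key}.
\end{proof}

\section{Proof of the main results (Theorems \ref{thm A}, \ref{thm B} and \ref{thm C})}

The first two theorems rest on the following factorization.

\begin{proposition}\label{pro fact}
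Let $X=W^{\infty,1}$ under the hypotheses of Theorem \ref{thm A}, and $X=L^1$ under those of Theorem \ref{thm B}. Uniformly for $|t|\leq T$, the operators $\cW_n(t)=U_1(t)^{-1}U^{(n)}(t)$ converge in the $L^2$ operator norm and in $\on{\cdot}_X$. The limit $\cW(t)$ is invertible on $L^2$. The operators $\cW(t)^{\pm1}$ and their adjoints are uniformly bounded in both norms.
\end{proposition}

\begin{proof}
Let $\Pi^{(n)}=U_1^{-1}(V^{(n)}-V^{(0)})U_1$. Sum \eqref{eq key} over $j$ and over dyadic $K$, using the least of the exponents $\delta$. This gives
\[
[\Pi^{(n)}]_{X,\delta}\lesssim1,\qquad[\Pi^{(n')}-\Pi^{(n)}]_{X,\delta}\lesssim2^{-n\delta}\quad(n'\geq n).
\]
Put $\Omega_n(t)=\Omega_{\Pi^{(n)}}(t,0)$. It is unitary, with adjoint $\Omega_{\Pi^{(n)}}(0,t)$. By Proposition \ref{pro pert}, the sequences $\Omega_n(t)$ and $\Omega_n(t)^*$ are bounded and Cauchy in $\on{\cdot}_X$, uniformly in $t$. By \eqref{eq lax} they converge in the $L^2$ operator norm. By lower semicontinuity they converge in $\on{\cdot}_X$ too.

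The remaining part of the interaction is $A(t)=U_1(t)^{-1}(a_0^w+V^{(0)}(t))U_1(t)$. It is strongly continuous on $L^2$. By \eqref{eq sjo} or \eqref{eq jss}, it is uniformly bounded in both norms, and so is its adjoint. We have $\cW_n=\Omega_n\Gamma_n$, where
\[
i\dot\Gamma_n=(\Omega_n^*A\Omega_n)\Gamma_n,\qquad\Gamma_n(0)=I.
\]
The generators $\Omega_n^*A\Omega_n$ and their adjoints are bounded and converge in both norms, uniformly in $t$. By the ordinary Dyson series, the same is true of $\Gamma_n^{\pm1}$ and their adjoints.
\end{proof}

In particular, the limit \eqref{eq limit} exists and $U(t)=U_1(t)\cW(t)$.

\begin{proof}[Proof of Theorem \ref{thm A}]
Estimate \eqref{eq A1} follows from Proposition \ref{pro fact} and \eqref{eq dispU1}. By \eqref{eq emb}, it implies \eqref{eq A2} for $p=1$. The case $p=2$ follows from the $L^2$ bound for $U(t)$, and the Riesz--Thorin theorem gives the other exponents.
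\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Now $\cW(t)=U_0(-t)U(t)$. By Proposition \ref{pro fact} and duality, $\cW(t)^{\pm1}$ are bounded in the $L^1$ and $L^\infty$ norms. Interpolation gives (a). Estimate \eqref{eq A2} follows from (a) and the same estimate for $U_0(t)$.

Suppose $\det B_t\neq0$. Up to a unimodular constant, the kernel of $U_0(t)$ is
\begin{equation}\label{eq meta}
(2\pi)^{-d/2}|\det B_t|^{-1/2}\,e^{i(q_1(x)-B_t^{-1}x\cdot y+q_2(y))},
\end{equation}
where $q_1,q_2$ are real quadratic forms depending on $t$ \cite[Chapter 4]{Folland}. For fixed $n$, the operator $a_0^w+V^{(n)}(t)$ is an integral of phase-space shifts against a measure whose mass is bounded in $t$. This property is preserved by products and by conjugation with $U_0$. The Dyson series therefore gives $\cW_n(t)=\int\pi(z)\,d\mu_{n,t}(z)$ for a finite measure $\mu_{n,t}$. By \eqref{eq meta} and dominated convergence, $U^{(n)}(t)$ has a bounded continuous kernel. Moreover,
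\[
\|U^{(n)}(t)-U(t)\|_{L^1\to L^\infty}\leq|\det B_t|^{-1/2}\on{\cW_n(t)-\cW(t)}_{L^1}\longrightarrow0.
\]
The kernels thus converge uniformly, and their limit is bounded by $|\det B_t|^{-1/2}\on{\cW(t)}_{L^1}$. This proves (b).

For (c), put $f^\sharp=(e^{iq_2}f)\circ B_t^{\mathsf T}$. By \eqref{eq meta},
\[
|U_0(t)f|=(2\pi)^{-d/2}|\det B_t|^{1/2}|\cF f^\sharp|,\qquad\|f^\sharp\|_{L^p}=|\det B_t|^{-1/p}\|f\|_{L^p}.
\]
Hence
\[
\|U_0(t)\|_{L^p\to L^q(\nu)}=(2\pi)^{-d/2}|\det B_t|^{\frac12-\frac1p}\|\cF\|_{L^p\to L^q(\nu)}.
\]
Since $\cW(t)$ is a bijection of $L^1\cap L^2$, part (a) completes the proof.
\end{proof}

\begin{remark}\label{rem ident}
Suppose that $a^w=-\frac12\Delta+V$ and that the $b_j$ are constant. Choose $\epsilon>0$ with $\alpha_j+\epsilon<\min(2,m_j)$ for all $j$. Then
\[
|V-V^{(n)}|\lesssim2^{-n\epsilon}\sum_j|P_jx-b_j|^{-\alpha_j-\epsilon}.
\]
By the fractional Hardy inequality, both $V$ and the last sum are form-bounded with respect to $-\Delta$, with relative bound zero. The truncated operators therefore converge in the norm resolvent sense to the form sum $H$, and $U(t)=e^{-itH}$. In the general setting of Theorems \ref{thm A} and \ref{thm B}, if $\alpha_j<m_j/2$ for all $j$, then $V^{(n)}\to V$ in $L^2_{\rm loc}$. In that case $U(t)f$ solves the equation in the sense of distributions.
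\end{remark}

\begin{proof}[Proof of Theorem \ref{thm C}]
Suppose that $\cN_k(t)<\infty$. By the inversion formula, \eqref{eq tataru} and \eqref{eq packet},
\[
\|\cF(\varphi U(t)f)\|_{L^1}\lesssim\int|V_gf(z)|\jp{x^t(z)}^{-k}dz\lesssim\cN_k(t)\|f\|_{W^{\infty,1}}\lesssim\cN_k(t)\|f\|_{L^1}.
\]
Interpolation with the $L^2$ bound gives the stated constant.

Conversely, suppose that \eqref{eq rest} holds for the given $t$ and $p<2$, for every $\varphi\in\cS$. By the uniform boundedness principle, the best constant $C_\varphi$ is at most a continuous seminorm of $\varphi$. For $\varphi_\rho(x)=\phi_0(|x|/(2\rho))$ and $\rho\geq1$, we thus have $C_{\varphi_\rho}\lesssim\rho^{k_1}$ for some $k_1$.

Fix $y$, and let $\Sigma$ be a finite subset of $\{\eta\in\mathbb Z^d:|x^t(y,\eta)|\leq\rho\}$. For $\gamma\in\ell^2(\Sigma)$, put $f_\gamma=\sum_{\eta\in\Sigma}\gamma_\eta\pi(y,\eta)g$. Parseval's identity and H\"older's inequality on each period cube give
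\[
\|f_\gamma\|_{L^p}+\|f_\gamma\|_{L^2}\lesssim\|\gamma\|_{\ell^2}.
\]
Consider the square function
\[
\Phi=\Big(\sum_{\eta\in\Sigma}|\cF(\varphi_\rho U(t)\pi(y,\eta)g)|^2\Big)^{1/2}.
\]
Choosing random signs $\gamma_\eta$ in \eqref{eq rest}, we get $\|\Phi\|_{L^p}\lesssim\rho^{k_1}(\#\Sigma)^{1/2}$ from Khintchine's inequality. By the unitarity of $U(t)$,
\[
\Phi(\xi)=\sup_{\|\gamma\|_{\ell^2}=1}|\cF(\varphi_\rho U(t)f_\gamma)(\xi)|\lesssim\|\varphi_\rho\|_{L^2}\lesssim\rho^{d/2}.
\]
Finally, by \eqref{eq tataru}, there is $\rho_0$, independent of $y$, such that $\|\varphi_\rho U(t)\pi(y,\eta)g\|_{L^2}\geq\|g\|_{L^2}/2$ for $\rho\geq\rho_0$ and $\eta\in\Sigma$. For such $\rho$,
\[
\#\Sigma\lesssim\|\Phi\|_{L^2}^2\leq\|\Phi\|_{L^\infty}^{2-p}\|\Phi\|_{L^p}^p\lesssim\rho^{d+pk_1}(\#\Sigma)^{p/2}.
\]
As $p<2$, this gives $\#\Sigma\lesssim\rho^{k_2}$ for some $k_2$. The flow is globally Lipschitz, so the set $\{\eta\in\rd:|x^t(y,\eta)|\leq\rho\}$ has measure $O(\rho^{k_2})$, uniformly in $y$. Hence $\cN_k(t)<\infty$ for $k>k_2$.
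\end{proof}

\begin{remark}\label{rem caustic}
Let $a=\frac12|\xi|^2+v(x)$ with $v(x)=\jp{x}^{3/2}$. Linearizing at the origin shows that $\partial_\eta x^t(0,0)=0$ when $t=\pi\sqrt{2/3}$. Neither of the two main theorems of \cite{Nicola} applies at this time. Nevertheless $\cN_{d+1}(t)<\infty$ for every $t\neq0$, by a high-energy argument in the spirit of \cite{Y96}.

Indeed, for $u$ between $0$ and $t$ we have $x^u(z)=y+u\eta+O(\jp{z}^{1/2})$. As $|z|\to\infty$, the function $u\mapsto|x^u(z)|$ tends to infinity in measure, so $\int_0^t|\nabla^2v(x^u)|\,du\to0$. The variational equation then gives $\partial_\eta x^t(z)\to tI$. Consequently
\[
|x^t(y,\eta)-x^t(y,\tilde\eta)|\geq\tfrac12|t||\eta-\tilde\eta|-C_t,
\]
uniformly in $y$, and the claim follows.
\end{remark}

\end{document}
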